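\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\F}{\mathbb{F}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
\newtheorem*{problem*}{Problem}

\begin{document}
\title{Counting independent transversals at Haxell's threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Haxell's theorem says that a graph of maximum degree $\Delta$, with its
vertices divided into $n$ parts of size $2\Delta$, has an independent
transversal. Buys, Kang, and Ozeki conjectured that there are at least
$2\Delta^n$ of them. The best lower bound in the literature is about
$(2\Delta)^{n/2}$.

We prove that there are at least $(e\Delta/\pi)^n>(0.865\,\Delta)^n$. So
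the base of the exponential is within $14$ percent of the conjectured
one; the conjecture itself remains open. For parts of size
$t\geq 2.1\,\Delta$ we obtain $(t/2)^n$ independent transversals.

The proof counts colorings of a blow-up of the graph by means of the
Jordan blocks of a derivation in characteristic $p$. It also gives a
random independent transversal with uniform marginals and large entropy.
\end{abstract}

\section{Introduction}\label{sec-intro}

Let $G$ be a finite simple graph whose vertex set is divided into parts
$V_1,\ldots,V_n$. An \emph{independent transversal} is an independent set
with exactly one vertex in each part. Throughout, $\Delta\geq1$ is an
integer and all degrees of $G$ are at most $\Delta$. The basic existence
result is due to Haxell~\cite{haxell95,haxell01}.

\begin{theorem}\label{thm-haxell}
If every part has at least $2\Delta$ vertices, then $G$ has an
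independent transversal.
\end{theorem}

Szab\'o and Tardos~\cite{st06} showed that parts of size $2\Delta-1$ do
not suffice. In 2007, Aharoni, Berger, and Ziv~\cite{abz07} proved that
the independent transversals can be made to cover the vertices evenly.

\begin{theorem}\label{thm-abz}
If every part has exactly $2\Delta$ vertices, then there is a random
independent transversal that contains each vertex with probability
$1/(2\Delta)$.
\end{theorem}

We want to know how many independent transversals there must be. We reach
them through colorings in which every color class is a transversal.

\begin{definition*}
Let $p$ be an odd prime, and let $H$ be a graph whose vertex set $W$ is
divided into \emph{blocks} of size $p-1$. A \emph{strong coloring} of $H$
is a proper coloring $W\to\F_p\setminus\{0\}$ that is bijective on every
block. A \emph{reserve} for $H$ is a family $m=(m_w)_{w\in W}$ of
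non-negative integers with the following two properties.
\begin{enumerate}[\rm a)]
\item $m_w+\deg(w)\leq p-2$ for all $w\in W$.
\item The edges of $H$ can be listed as $e_1,\ldots,e_s$ so that every
edge $e_l=uv$ satisfies
\[ m_u+m_v+\deg_l(u)+\deg_l(v)\leq p-1, \]
where $\deg_l$ is the degree in the graph with edges $e_1,\ldots,e_l$.
\end{enumerate}
\end{definition*}

One may think of $m_w$ as room for further constraints at the vertex $w$.
Our first result turns this room into a number of colorings.

\begin{theorem}\label{thm-colorings}
If $m$ is a reserve for $H$, then the number of strong colorings of $H$
is at least
\[ \frac1p\prod_{w\in W}\frac{\sin\bigl(\pi(m_w+1)/p\bigr)}{\sin(\pi/p)}. \]
\end{theorem}

The proof uses the graph polynomial of Alon and Tarsi~\cite{at92}.
Fleischner and Stiebitz~\cite{fs92} applied that method to a graph with
disjoint cliques added, in their cycle-plus-triangles theorem. The choice
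of blocks of size $p-1$, which exploits $(p-1)!\neq0$ in $\F_p$, is an
idea from the colored Tverberg theorem of Blagojevi\'c, Matschke, and
Ziegler~\cite{bmz15}.

\medskip
{\bf On the number of independent transversals.}
Let $N(G)$ be the number of independent transversals. Buys, Kang, and
Ozeki~\cite{bko25} conjectured that
\[ N(G)\geq 2\Delta^n \]
whenever all parts have size $2\Delta$. This would be best possible. For
$n\geq2$, split each $V_j$ into halves $A_j$ and $B_j$, and join $B_j$
completely to $A_{j+1}$, with indices modulo $n$. An independent
transversal then uses only the sets $A_j$ or only the sets $B_j$.

Wanless and Wood~\cite{ww22} proved $N(G)\geq(t/2)^n$ for parts of size
$t\geq4\Delta$; they only need the average degree in each part to be at
most $\Delta$. For parts of size $2\Delta$, the work of Tang and
Zhao~\cite{tz25} gives $N(G)\geq c_n\Delta^n$ for some $c_n>0$, provided
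that $\Delta$ is large in terms of $n$. Recently, Cames van Batenburg,
Haxell, Kang, and Wdowinski~\cite{chkw26} confirmed the conjecture for
$n\leq3$, and proved a bound for all $n$ and $\Delta$.

\begin{theorem}\label{thm-chkw}
If every part has at least $2\Delta$ vertices, then
\[ N(G)\geq(2\Delta)^{\left(1-\frac1{2\Delta-1}\right)\frac n2}. \]
\end{theorem}

This is roughly the square root of the conjectured value. To state our
main result, set
\[ \kappa(d):=\frac e\pi\,\exp\left(\int_0^1\log\cos(\pi dy)\,\mathrm{d}y\right)
\qquad\text{for }0\leq d\leq\tfrac12 . \]

\begin{theorem}\label{thm-main}
Let $t\geq2\Delta$ be an integer, and suppose that every part has at
least $t$ vertices. Then
\[ N(G)\geq\kappa(\Delta/t)^n\,|V_1|\cdots|V_n|. \]
In particular:
\begin{enumerate}[\rm i)]
\item\label{it-threshold} $N(G)\geq(e\Delta/\pi)^n>(0.865\,\Delta)^n$ for $t=2\Delta$.
\item\label{it-above} $N(G)\geq(t/2)^n$ for $t\geq2.1\,\Delta$.
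\end{enumerate}
\end{theorem}

Part~\ref{it-threshold}) improves on Theorem~\ref{thm-chkw} for all $n$
and all $\Delta\geq2$. It falls short of the conjecture by the factor
$2(\pi/e)^n$. By part~\ref{it-above}), the conjectured number $2\Delta^n$
is reached for $n\geq15$ if the parts are five percent larger. We deduce
Theorem~\ref{thm-main} from the following quantitative form of
Theorem~\ref{thm-abz}.

\begin{theorem}\label{thm-entropy}
Suppose that every part has exactly $t\geq2\Delta$ vertices. Then there
is a random independent transversal that contains each vertex with
probability $1/t$ and has entropy at least
$n\log\bigl(t\,\kappa(\Delta/t)\bigr)$.
\end{theorem}

Theorems~\ref{thm-haxell}, \ref{thm-abz}, and~\ref{thm-chkw} are not used
in our proofs.

Section~\ref{sec-prel} collects the linear algebra that we need.
Section~\ref{sec-proof} reduces Theorem~\ref{thm-colorings} to three
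lemmas on spaces of polynomials, and Section~\ref{sec-modules} proves
these lemmas. Theorems~\ref{thm-main} and~\ref{thm-entropy} follow in
Section~\ref{sec-number}.

\section{Preliminaries}\label{sec-prel}

Fix an odd prime $p$. Everything in this section is standard.

\medskip
{\bf Modules.}
By a \emph{module} we mean a finite-dimensional module over
$\F_p[D]/(D^p)$, that is, an $\F_p$-vector space $M$ with a linear
operator $D$ satisfying $D^p=0$. Homomorphisms are the linear maps that
commute with $D$. A \emph{split injection} is a homomorphism that has a
homomorphism as a left inverse. Compositions of split injections are
split injections.

Let $J_a$ be the Jordan block of dimension $a$, for $1\leq a\leq p$, and
set $J_0=0$. Every module is a direct sum of Jordan blocks, with uniquely
determined multiplicities. It is \emph{free} if only $J_p$ occurs. Write
$\nu(M)$ for the number of Jordan blocks of dimension less than $p$.
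Checking each Jordan block separately gives
\begin{equation}\label{eq-nu}
\nu(M)=\dim\bigl(\ker D/\im D^{p-1}\bigr).
\end{equation}
In particular, $\ker D=\im D^{p-1}$ in a free module.

\medskip
{\bf Polynomial modules.}
The tensor product of two modules over $\F_p$ is a module with the
operator $D\otimes1+1\otimes D$. Tensoring a split injection with an
identity map gives a split injection.

Let $W$ be a finite set and $a\in\{0,\ldots,p-1\}^W$. Let $P(a)$ be the
space of polynomials over $\F_p$ in the variables $x_w$, $w\in W$, that
have degree at most $a_w$ in each $x_w$. It is a module under the
derivation
\[ D=\sum_{w\in W}\frac{\partial}{\partial x_w}, \]
and it is the tensor product of the one-variable modules
$P(a_w)\cong J_{a_w+1}$. Since $D(x_u-x_v)=0$, multiplication by
$x_u-x_v$ commutes with $D$.

\begin{lemma}\label{lem-tensor}
Let $M$ be a module.
\begin{enumerate}[\rm i)]
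\item\label{it-free} If $K$ is free, then $K\otimes M$ is free.
\item\label{it-shift} $\nu(J_{p-1}\otimes M)=\nu(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it-free}) We may take $K=P(p-1)$, in one variable $x$. For $b\in M$
and $0\leq i<p$, the vector $D^i(x^{p-1}\otimes b)$ is a non-zero
multiple of $x^{p-1-i}\otimes b$ plus terms of higher degree in $x$. If
$b$ runs through a basis of $M$, these vectors therefore form a basis of
$K\otimes M$. It consists of Jordan chains of length $p$.

\ref{it-shift}) We may take $M=J_a$. There are exact sequences
\[ 0\to J_{p-1}\otimes J_a\to J_p\otimes J_a\to J_a\to0
\quad\text{and}\quad
0\to J_{p-a}\to J_p\to J_a\to0, \]
and both middle terms are free. Schanuel's lemma gives
\[ (J_{p-1}\otimes J_a)\oplus J_p\cong J_{p-a}\oplus(J_p\otimes J_a). \]
Hence $\nu(J_{p-1}\otimes J_a)=\nu(J_{p-a})=\nu(J_a)$.
\end{proof}

{\bf Entropy.}
Logarithms are natural. A probability distribution $\mu$ on a set of size
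$N$ has entropy $\Ent(\mu)=-\sum_T\mu(T)\log\mu(T)\leq\log N$. At most
$e^{r\Ent(\mu)}$ sequences of length $r$ have empirical distribution
$\mu$, because each of them has probability $e^{-r\Ent(\mu)}$ under $r$
independent draws from $\mu$.

\section{Proof of Theorem~\ref{thm-colorings}}\label{sec-proof}

We regard strong colorings as points of $\F_p^W$ and evaluate polynomials
from $P(m)$ at them. The aim is to show that these evaluations impose at
least $\nu(P(m))$ independent linear conditions. Call a point of
$(\F_p\setminus\{0\})^W$ \emph{rainbow} if its coordinates are distinct
within each block.

\begin{proof}[Proof of Theorem~\ref{thm-colorings}]
Attach $p-2-m_w-\deg(w)$ new leaves to each vertex $w\in W$. This number
is non-negative by property~a). Let $H^+$ be the resulting graph, with
one variable for each vertex. Orient its edges arbitrarily, and set
\[ F:=\prod_{uv\in E(H^+)}(x_u-x_v). \]
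Let $Q:=P(p-2,\ldots,p-2)$ in the variables of $W$, and
$R:=P(1,\ldots,1)$ in the variables of the new leaves. Multiplication by
$F$ maps $P(m)$ to $Q\otimes R$.

\smallskip
i) \emph{Multiplication by $F$ is a split injection.}
Start with the degree bounds $m_w$ on $W$ and $0$ on the new leaves.
Multiply by the factors of $F$ one at a time, first for $e_1,\ldots,e_s$
and then for the new edges. The factor $x_u-x_v$ raises the degree bounds
at $u$ and at $v$ by one. The two new bounds add up to at most $p-1$. For
an edge of $H$ this is property~b), and for a new edge their sum is at
most $(p-2)+1$. By Lemma~\ref{lem-edge} below, each step is a split
injection. So there is a homomorphism $\rho:Q\otimes R\to P(m)$ with
\[ \rho(Ff)=f\qquad\text{for all }f\in P(m). \]

ii) \emph{If $f\in P(m)$ satisfies $Df=0$ and vanishes at all strong
colorings, then $f\in D^{p-1}P(m)$.}
Substitute a rainbow point for the variables of $W$. If it is a strong
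coloring, then $f$ becomes zero. Otherwise some edge of $H$ is
monochromatic, and $F$ becomes zero. Thus, when $Ff$ is expanded in the
monomials of $R$, every coefficient is an element of $Q$ that vanishes at
all rainbow points.

By Lemma~\ref{lem-blocks} below, all such elements lie in one free
submodule $K\subseteq Q$. Hence $Ff\in K\otimes R$, which is free by
Lemma~\ref{lem-tensor}. As $D(Ff)=F\,Df=0$, we have $Ff=D^{p-1}g$ for
some $g\in K\otimes R$. Applying $\rho$ gives $f=D^{p-1}\rho(g)$.

\smallskip
iii) \emph{Counting.}
Let $Z$ be the kernel of $D$ on $P(m)$, and let $Z_0\subseteq Z$ consist
of the polynomials that vanish at all strong colorings. Each strong
coloring imposes one linear condition, so there are at least
$\dim(Z/Z_0)$ strong colorings. Step~ii) and equation~(\ref{eq-nu}) give
\[ \dim(Z/Z_0)\geq\dim\bigl(Z/D^{p-1}P(m)\bigr)=\nu(P(m)). \]
Lemma~\ref{lem-sines} below bounds $\nu(P(m))$ by the quantity in the
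theorem.
\end{proof}

\section{Direct summands of polynomial modules}\label{sec-modules}

It remains to prove the three lemmas quoted above. The first one concerns
a single edge. Its proof is classical polarization, which works in
characteristic $p$ for degrees below $p$.

\begin{lemma}\label{lem-edge}
Let $a\in\{0,\ldots,p-1\}^W$, and let $b$ arise from $a$ by adding one at
two distinct coordinates $u$ and $v$. If $b_u+b_v\leq p-1$, then
multiplication by $x_u-x_v$ is a split injection $P(a)\to P(b)$.
\end{lemma}

\begin{proof}
The other variables only contribute a tensor factor, so we may assume
$W=\{u,v\}$. Set $c:=b_u+b_v$, and let $P(c)$ be the module in one
variable $z$. By the chain rule,
\[ \tau:P(b)\to P(c),\qquad f(x_u,x_v)\mapsto f(z,z), \]
is a homomorphism. Its kernel consists of the multiples of $x_u-x_v$ in
$P(b)$. Dividing by $x_u-x_v$ lowers the degree in each variable by one,
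so multiplication by $x_u-x_v$ is an isomorphism from $P(a)$ onto
$\ker\tau$. It suffices to find a homomorphism $\sigma:P(c)\to P(b)$ with
$\tau\sigma=\mathrm{id}$, since then $P(b)=\ker\tau\oplus\im\sigma$ as
modules.

Let $E_j\in P(b)$ be the $j$th elementary symmetric polynomial in $c$
arguments, of which $b_u$ equal $x_u$ and $b_v$ equal $x_v$. As $c<p$,
the binomial coefficients $\binom cj$ are non-zero in $\F_p$ for
$0\leq j\leq c$. Define
\[ \sigma(z^j):=\binom cj^{-1}E_j. \]
Then $\tau\sigma(z^j)=z^j$. For $j\geq1$ we have $DE_j=(c-j+1)E_{j-1}$
and $j\binom cj=(c-j+1)\binom c{j-1}$. Therefore
$D\sigma(z^j)=j\,\sigma(z^{j-1})=\sigma(Dz^j)$. Also $D\sigma(1)=0$, so
$\sigma$ is a homomorphism.
\end{proof}

\begin{lemma}\label{lem-blocks}
Let $W$ be divided into $n$ blocks of size $p-1$, and let
$Q=P(p-2,\ldots,p-2)$. There is a free submodule $K\subseteq Q$ that
contains every polynomial of $Q$ vanishing at all rainbow points.
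\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of permutations of $W$ that preserve each
block, and set
\[ \Alt f:=\sum_{\gamma\in\Gamma}\operatorname{sgn}(\gamma)\,\gamma f. \]
Order $W$, and let $\delta$ be the product of $x_u-x_v$ over all pairs
$u<v$ in a common block. It has degree exactly $p-2$ in every variable.

For $f\in Q$, the polynomial $\Alt f\in Q$ vanishes when two variables of
one block are identified. So it is divisible by $\delta$, and the
quotient has degree zero in every variable. Hence
\[ \Alt f=\varphi(f)\,\delta \]
for a linear functional $\varphi:Q\to\F_p$. Set $K:=\ker\varphi$.

If $f$ vanishes at all rainbow points, then so does $\Alt f$. Since
$\delta$ is non-zero at these points, $f\in K$.

The operator $D$ commutes with $\Alt$, and $D\delta=0$. Thus
$\varphi(Df)=0$ for all $f$, and $K$ is a submodule. Moreover,
$\varphi(\delta)=((p-1)!)^n\neq0$. It follows that
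$Q=\F_p\delta\oplus K\cong J_1\oplus K$ as modules. On the other hand,
$Q$ is a tensor power of $J_{p-1}$, so Lemma~\ref{lem-tensor} gives
$\nu(Q)=\nu(J_1)=1$. Hence $\nu(K)=0$, which means that $K$ is free.
\end{proof}

The quotients of sines in the last lemma are familiar from the modular
representation theory of cyclic groups; see Benson and
Symonds~\cite{bs20}. We include a direct proof.

\begin{lemma}\label{lem-sines}
For every $a\in\{0,\ldots,p-1\}^W$,
\[ \nu(P(a))\geq\frac1p\prod_{w\in W}
\frac{\sin\bigl(\pi(a_w+1)/p\bigr)}{\sin(\pi/p)}. \]
\end{lemma}

\begin{proof}
Grade $P(a)$ by total degree, so that $D$ lowers degrees by one. To build
a Jordan basis, one chooses the generators of the chains of length $i$ as
a basis of a complement of $\ker D^{i-1}+D\ker D^{i+1}$ in $\ker D^i$.
These subspaces are graded, so the generators can be chosen homogeneous.

Count the monomials and the vectors of this Jordan basis by degree. We
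obtain an identity of integer polynomials
\[ \prod_{w\in W}(1+y+\cdots+y^{a_w})
=\sum_{C}y^{h(C)}\bigl(1+y+\cdots+y^{|C|-1}\bigr). \]
Here $C$ runs through the Jordan chains, $|C|$ is the length of $C$, and
$h(C)$ is its lowest degree. Now put $y=e^{2\pi\mathrm{i}/p}$. The
absolute value of the left side is the product in the statement. On the
right side, chains of length $p$ contribute zero. Each of the other
$\nu(P(a))$ chains contributes a number of absolute value less than $p$.
\end{proof}

\section{On the number of independent transversals}\label{sec-number}

We apply Theorem~\ref{thm-colorings} to a large blow-up of $G$. If $G$ is
$\Delta$-regular and $t=2\Delta$, the last edge in the list forces
reserve zero at both of its ends. We therefore give different reserves to
the copies of a vertex, and list the edges between copies with large
reserves first.

\begin{proof}[Proof of Theorem~\ref{thm-entropy}]
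Set $d:=\Delta/t$ and $I:=\int_0^1\log\cos(\pi dy)\,\mathrm{d}y$. By
Dirichlet's theorem there are arbitrarily large primes of the form
$p=tk+1$. Fix one. Let $H$ be the graph on $V(G)\times\{1,\ldots,k\}$ in
which $(u,i)$ and $(v,j)$ are adjacent if and only if $uv\in E(G)$. Its
blocks are the sets $V_l\times\{1,\ldots,k\}$, of size $p-1$.

\smallskip
i) \emph{A reserve for $H$.}
Define
\[ m_{(v,i)}:=\frac{p-1}2-\Delta i. \]
These integers are non-negative, because $\Delta k\leq tk/2=(p-1)/2$.
All degrees of $H$ are at most $\Delta k$, so
\[ m_{(v,i)}+\deg(v,i)\leq\frac{p-1}2-\Delta+\Delta k\leq p-2. \]
This is property~a).

List the edges $\{(u,i),(v,j)\}$ by increasing $i+j$, breaking ties
arbitrarily. Consider the list up to and including the edge
$\{(u,i),(v,j)\}$. Every edge at $(u,i)$ in this part of the list leads
to a vertex whose second coordinate is at most $j$. So there are at most
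$\Delta j$ such edges. In the same way, there are at most $\Delta i$
edges at $(v,j)$. Property~b) follows from
\[ m_{(u,i)}+m_{(v,j)}+\Delta j+\Delta i=p-1. \]

ii) \emph{The product of sines.}
Fix $v\in V(G)$. For $1\leq i\leq k-1$ we have
\[ \sin\frac{\pi(m_{(v,i)}+1)}p=\cos\frac{\pi(\Delta i-\frac12)}p
\geq\cos\frac{\pi di}k. \]
The function $y\mapsto\log\cos(\pi dy)$ is non-positive and decreasing on
$[0,1)$. Hence
\[ \sum_{i=1}^{k-1}\log\cos\frac{\pi di}k
\geq k\int_{1/k}^1\log\cos(\pi dy)\,\mathrm{d}y\geq kI. \]
The quotient of sines for $i=k$ is at least $1$, and
$\sin(\pi/p)\leq\pi/p$. Using also $k!\leq ek(k/e)^k$ and $p/k>t$, we get
\begin{equation}\label{eq-vertex}
\frac1{k!}\prod_{i=1}^k
\frac{\sin\bigl(\pi(m_{(v,i)}+1)/p\bigr)}{\sin(\pi/p)}
\geq\frac{\pi}{ekp}\left(\frac{ep}{\pi k}\,e^I\right)^k
\geq p^{-2}\bigl(t\,\kappa(d)\bigr)^k.
\end{equation}

iii) \emph{From colorings to transversals.}
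In a strong coloring of $H$, each color class projects to an independent
transversal of $G$. This gives a sequence $(T_1,\ldots,T_{p-1})$ of
independent transversals in which every vertex of $G$ occurs exactly $k$
times. Let $S$ be the number of all sequences with this property. Each of
them comes from exactly $(k!)^{tn}$ strong colorings, since the $k$
colors of a vertex can be distributed among its copies in any order.
Theorem~\ref{thm-colorings} and inequality~(\ref{eq-vertex}) yield
\begin{equation}\label{eq-sequences}
S\geq p^{-2tn-1}\bigl(t\,\kappa(d)\bigr)^{n(p-1)}.
\end{equation}

Let $\mathcal M$ be the compact set of probability distributions on the
independent transversals under which each vertex has probability $1/t$.
The empirical distribution of each of our sequences lies in $\mathcal M$.
In particular, $\mathcal M$ is non-empty by~(\ref{eq-sequences}). Let
$\mu\in\mathcal M$ have maximal entropy. There are at most $p^{N(G)}$
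empirical distributions of sequences of length $p-1$, so
\[ S\leq p^{N(G)}e^{(p-1)\Ent(\mu)}. \]
Together with~(\ref{eq-sequences}), this shows
\[ \Ent(\mu)\geq n\log\bigl(t\,\kappa(d)\bigr)
-\bigl(N(G)+2tn+1\bigr)\frac{\log p}{p-1}. \]
The distribution $\mu$ does not depend on $p$. Letting $p$ tend to
infinity finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If all parts have size $t$, then Theorem~\ref{thm-entropy} gives
$N(G)\geq e^{\Ent(\mu)}\geq(t\,\kappa(\Delta/t))^n$. In other words, a
uniformly random transversal is independent with probability at least
$\kappa(\Delta/t)^n$. For larger parts, first choose independently a
uniformly random subset of size $t$ in each part, and then a uniformly
random transversal of these subsets. The result is a uniformly random
transversal of $V_1,\ldots,V_n$, so the same bound holds.

\ref{it-threshold}) Euler's integral
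$\int_0^{\pi/2}\log\cos y\,\mathrm{d}y=-\frac\pi2\log2$ gives
$\kappa(1/2)=e/(2\pi)$.

\ref{it-above}) Since $\kappa$ is decreasing, it suffices to show
$\kappa(10/21)\geq1/2$. Set $\theta:=10\pi/21$ and
$\varepsilon:=\pi/2-\theta=\pi/42$. From $\sin y\leq y$ we obtain
\begin{align*}
\frac1\theta\int_0^\theta\log\cos y\,\mathrm{d}y
&=\frac1\theta\left(-\frac\pi2\log2-\int_0^\varepsilon\log\sin y\,\mathrm{d}y\right)\\
&\geq\frac1\theta\left(-\frac\pi2\log2+\varepsilon(1-\log\varepsilon)\right)
>-0.5482.
\end{align*}
This exceeds $\log(\pi/(2e))=-0.5484\ldots$, as required.
\end{proof}

\begin{remark*}
The function $\kappa$ grows quickly as $d$ moves away from $1/2$. For
example, $\kappa(1/3)>0.70$ and $\kappa(1/4)>0.77$.
\end{remark*}

\section*{Final remarks}

We close with three problems. The factor $e/\pi$ has nothing to do with
the edges of $G$: we have $\kappa(0)=e/\pi$, although every transversal
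of an edgeless graph is independent. It arises because the proof of
Theorem~\ref{thm-colorings} makes no use of the free part of $P(m)$.

\begin{problem*}
Let $t=2\Delta$, and let $H$ and $m$ be as in Section~\ref{sec-number}.
For fixed $G$ and large $p$, does $H$ have at least
$e^{-o(p)}\prod_w(m_w+1)$ strong colorings?
\end{problem*}

A positive answer would give $N(G)\geq\Delta^n$, which is the conjecture
of Buys, Kang, and Ozeki up to the factor $2$. It would have to use the
particular reserve. For an edgeless graph, $m_w=(p-1)/2$ is a reserve,
and $((p+1)/2)^{p-1}$ is exponentially larger than $(p-1)!$.

Theorem~\ref{thm-entropy} controls single vertices and the total entropy.
The next problem asks for control of all vertex sets at once.

\begin{problem*}
Is there a constant $C$ such that, for parts of size $2\Delta$, some
random independent transversal contains each set $A$ with probability at
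most $(C/\Delta)^{|A|}$?
\end{problem*}

Finally, our proof counts dimensions and does not exhibit any
transversal.

\begin{problem*}
Find an efficient way to sample from a distribution as in
Theorem~\ref{thm-entropy}.
\end{problem*}

\end{document}
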